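\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\vy}{\boldsymbol y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Strongly Consistent Particle Systems with
$\mathfrak{su}(1,1)$ Symmetry:\\ a Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
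\maketitle

\begin{abstract}
We classify the consistent systems of labelled particles on a finite set that
are reversible for the law of the Pascal process or, more generally, have a
consistent time reversal. Every one-particle kernel that preserves the site
weights has exactly one extreme many-particle extension, which is a ratio of
hypergeometric integrals, and every transition kernel of the class is a unique
mixture of these extensions. The generators obey a L\'evy--Khintchine formula.
Its L\'evy measure lives on a transportation polytope, and its only other term
is the harmonic process. On general Borel spaces the kernels form a Choquet
simplex whose extreme points are limits of hypergeometric kernels. We identify
the kernels of bounded distortion explicitly, in terms of two Dirichlet
processes coupled through a graphon.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 60K35; 60J27; 60G09; 60G57; 33C70
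\end{abstract}

\section{Introduction}

Many solvable models of heat conduction and mass transport have negative
binomial reversible measures and a generator that commutes with the Lie algebra
$\mathfrak{su}(1,1)$. This symmetry is the source of their dualities
\cite{GKRV}. Floreani, Jansen and Wagner \cite{FJW} showed that on an arbitrary
Borel space it follows from two probabilistic properties: consistency, meaning
that the dynamics commutes with the removal of a particle \cite{CGR,FJRW}, and
reversibility for the law of the Pascal point process.

This raises the question of which processes have the two properties. Examples
have been found one at a time. They include the Kipnis--Marchioro--Presutti
(KMP) model \cite{KMP}, the immediate exchange model \cite{GRS}, the harmonic
process \cite{FGK}, flows of Dirichlet matrices \cite{LL}, and uniform sticky
Brownian motions \cite{LR2,Wagner}. There are by now theorems that apply to
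whole classes of exchange models \cite{CQS,KQS}. For the wider class of
degree-preserving processes, Franceschini, Gon\c calves, Hayashi and Sasada
\cite{FGHS} determined the possible invariant measures and asked how many
dynamics share a given one.

All the examples just listed are \emph{strongly} consistent: the particles can
be labelled so that any $k$ of them evolve as the $k$-particle system. In the
present article we answer the question for such labelled systems. Instead of
reversibility we only ask that the Pascal law is invariant and that the time
reversal is strongly consistent too. We call this \emph{bi-consistency}.

On a finite set of sites the answer is complete. To every coupling $\pi$ of the
site weights we attach a many-particle kernel $H_\pi$, given by Euler integrals
of hypergeometric type, under which a single particle moves according to $\pi$.
Every bi-consistent kernel is a mixture of the $H_\pi$, in exactly one way
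(Theorem~\ref{thm:kernels}). Our main result (Theorem~\ref{thm:LK}) says that
the bi-consistent generators are precisely the operators
\[
 L=\cL_c+\int (H_\pi-I)\,\nu(\dd\pi),
\]
where $\cL_c$ generates a harmonic process, and that the pair $(c,\nu)$ is
unique. The harmonic process was introduced by way of an integrable spin chain
\cite{FGK}. Here it takes the place that Brownian motion has among L\'evy
processes, and it is the universal limit of small exchanges
(Theorem~\ref{thm:tangent}). For two sites, which is the case needed for pair
interactions on graphs, we obtain all possible spectra
(Corollary~\ref{cor:two}). In the continuum, every bi-consistent kernel is a
unique mixture of extreme kernels, and these are limits of hypergeometric ones.
Under a bounded distortion condition we describe the limits explicitly
(Theorem~\ref{thm:continuum}).

Let us describe the closest earlier work. Without any condition on the
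invariant measure, strongly consistent systems correspond to stochastic flows of
kernels \cite{LR1}. On a finite set, Crane \cite{Crane} parametrized them by
single-particle jump rates and a measure on stochastic matrices. Our problem is
to find the parameters that are compatible with the Pascal law. Invariance alone
amounts to a distributional fixed point equation, see McKinlay \cite{McK}.
Giardin\`a and M\"ohle \cite{GM} study the two-site harmonic process as a member
of a consistent family of mutation models. Our proofs go through random tables
whose margins are independent of the conditional laws in both directions. Such
tables are known in Bayesian statistics \cite{DL,GH}, and Rusakov and Geiger
\cite{RG} found the general form of their density when it is positive: a
Dirichlet density times a function of the cross ratios. Lemma~\ref{lem:orbits}
below is a version of this fact for Dirichlet margins that allows singular
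measures, infinite mass and vanishing entries. All three occur for generators.
We also use Sinkhorn's matrix scaling \cite{Sinkhorn} and the multiplicative
quasi-invariance of the Gamma process \cite{TVY}.

Two limitations should be stated. First, we do not classify the larger class of
unlabelled processes considered in \cite{FJW}. The symmetric inclusion process
belongs to that class but has no bi-consistent labelling
(Remark~\ref{rem:log}). Second, in the continuum the extreme kernels of
unbounded distortion are described only as limits.

Section~\ref{sec:results} contains the definitions and the results. In
Section~\ref{sec:scaling} we translate bi-consistency into an invariance
property of a random matrix. Kernels, generators and the continuum are treated
in Sections~\ref{sec:kernels}, \ref{sec:generators} and~\ref{sec:continuum}.
Appendix~\ref{app} recalls what we need about Dirichlet processes.

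\section{Setting and main results}\label{sec:results}

Throughout, $E$ and $F$ are Borel spaces that carry finite measures $\alpha$ and
$\beta$ with the same total mass $\theta>0$. On finite spaces we assume that
every point has positive mass. We write $(a)_n=a(a+1)\cdots(a+n-1)$. All Gamma
variables have scale one.

\subsection{Bi-consistent kernels}

Define a measure of total mass $(\theta)_n$ on $E^n$ by
\[
 \lambda_n^\alpha(\dd\vx)=\alpha(\dd x_1)\,(\alpha+\delta_{x_1})(\dd x_2)\cdots
 (\alpha+\delta_{x_1}+\dots+\delta_{x_{n-1}})(\dd x_n).
\]
For $p\in(0,1)$, the Pascal law $\rho_{p,\alpha}$ is the image of
$(1-p)^\theta\sum_n\frac{p^n}{n!}\lambda_n^\alpha$ under the map
$\vx\mapsto\sum_i\delta_{x_i}$ that forgets the labels. For finite $E$ it is a
product of negative binomial laws.

\begin{Definition}
A sequence $T=(T^{(n)})_{n\ge0}$ of bounded operators
$T^{(n)}\colon L^2(\lambda_n^\beta)\to L^2(\lambda_n^\alpha)$ is \emph{strongly
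consistent} if each $T^{(n)}$ commutes with permutations of the variables and
\[
 T^{(n+1)}(f\otimes\1)=(T^{(n)}f)\otimes\1\qquad\text{for all $n$ and $f$.}
\]
It is \emph{bi-consistent} if both $T$ and the sequence of adjoints $T^*$ are
strongly consistent. A \emph{bi-consistent kernel} is a bi-consistent sequence
$P$ of positivity preserving operators with $P^{(0)}=1$. The set of these
kernels is denoted $\cS(\alpha,\beta)$.
\end{Definition}

For $P\in\cS(\alpha,\beta)$, each $P^{(n)}$ is a Markov kernel that carries
$\lambda_n^\alpha$ to $\lambda_n^\beta$. With the weak operator topology for
each $n$, the set $\cS(\alpha,\beta)$ is convex, compact and metrizable.

If a strongly consistent Markov process is reversible for the measures
$\lambda_n^\alpha$, then its transition kernels lie in $\cS(\alpha,\alpha)$.
After forgetting the labels, strong consistency of $P$ implies that $P$ commutes
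with the raising operator $k^+(\1)$ of \cite{FJW}, and strong consistency of
$P^*$ implies the same for the lowering operator $k^-(\1)$. Bi-consistent
kernels therefore have the full $\mathfrak{su}(1,1)$ symmetry.

The definition has a probabilistic reading. Let
$m_n=\lambda_n^\alpha(\dd\vx)P^{(n)}(\vx,\dd\vy)$, viewed as a measure on
$(E\times F)^n$. Then $P$ is bi-consistent if and only if the measures
$m_n/(\theta)_n$ are the marginals of an exchangeable sequence
$(X_i,Y_i)_{i\ge1}$ such that, given the first $n$ pairs,
\begin{equation}\label{eq:polya}
 X_{n+1}\sim\frac{\alpha+\delta_{X_1}+\dots+\delta_{X_n}}{\theta+n},\qquad
 Y_{n+1}\sim\frac{\beta+\delta_{Y_1}+\dots+\delta_{Y_n}}{\theta+n}.
\end{equation}
Let $\widehat M$ be the random probability measure on $E\times F$ that directs
this sequence in de Finetti's theorem, and let $\gamma$ be an independent Gamma
variable of shape $\theta$. We call $M=\gamma\widehat M$ the \emph{mass
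transport} of $P$. It satisfies $m_n=\E[M^{\otimes n}]$, so its law
determines~$P$.

\subsection{Hypergeometric kernels}

Let $E$ and $F$ be finite. The \emph{transportation polytope}
$\Pi=\Pi(\alpha,\beta)$ consists of the nonnegative $E\times F$ matrices with
row sums $\alpha$ and column sums $\beta$. A set $S\subset E\times F$ is
\emph{admissible} for $(\alpha,\beta)$ if it is the support of some $\pi\in\Pi$.
Let $\Omega_S$ be the set of nonnegative matrices with support exactly $S$, and
let $\Omega$ be the union of the $\Omega_S$ over admissible $S$.

Positive vectors $u\in(0,\infty)^E$ and $v\in(0,\infty)^F$ act on matrices by
$(uMv)_{xy}=u_xM_{xy}v_y$. In the coordinates $(\log M_e)_{e\in S}$, an orbit
$O\subset\Omega_S$ is an affine subspace of $\R^S$, and so it carries a Lebesgue
measure $\mathrm{Leb}_O$. For admissible $S$, pick $\pi\in\Pi$ with support $S$
and define a probability measure on $O$ by
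\begin{equation}\label{eq:muO}
 \mu_O(\dd M)\propto\prod_{e\in S}M_e^{\pi_e}\e^{-M_e}\ \mathrm{Leb}_O(\dd M).
\end{equation}
The choice of $\pi$ does not matter, because the action multiplies
$\prod_eM_e^{\pi_e}$ by
$u^\alpha v^\beta:=\prod_xu_x^{\alpha_x}\prod_yv_y^{\beta_y}$. The
\emph{hypergeometric kernel} of $O$ is
\[
 H_O^{(n)}(\vx,\vy)=\frac1{\lambda_n^\alpha(\vx)}
 \int\prod_{i=1}^nM_{x_iy_i}\ \mu_O(\dd M).
\]
If $O$ is the orbit of a positive matrix $W$, we may normalize $v$ to be a
probability vector and integrate over $u$. With $\mathrm{Dir}_\beta$ the
Dirichlet law, this gives
\begin{equation}\label{eq:euler}
 H_O^{(n)}(\vx,\vy)=
 \frac{\displaystyle\int\prod_{i=1}^n\frac{W_{x_iy_i}v_{y_i}}{(Wv)_{x_i}}\,
 \prod_{x\in E}(Wv)_x^{-\alpha_x}\ \mathrm{Dir}_\beta(\dd v)}
 {\displaystyle\int\prod_{x\in E}(Wv)_x^{-\alpha_x}\ \mathrm{Dir}_\beta(\dd v)},
 \qquad (Wv)_x=\sum_yW_{xy}v_y.
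\end{equation}
This is a ratio of generalized Euler integrals \cite{GKZ}. In words, one samples
a random vector $v$, and then each particle at $x$ independently picks a site
$y$ with probability proportional to $W_{xy}v_y$.

\begin{Theorem}\label{thm:kernels}
Let $E$ and $F$ be finite.
\begin{enumerate}
\item[(i)] The map $O\mapsto\int M\,\mu_O(\dd M)$ is a bijection from the orbits
in $\Omega$ onto $\Pi$. Write $O(\pi)$ for its inverse, $\mu_\pi=\mu_{O(\pi)}$
and $H_\pi=H_{O(\pi)}$. Then $H_\pi$ is a bi-consistent kernel, it depends
continuously on $\pi$, and $H^{(1)}_\pi(x,y)=\pi_{xy}/\alpha_x$.
\item[(ii)] For every $P\in\cS(\alpha,\beta)$ there is a unique probability
measure $\nu$ on $\Pi$ such that $P=\int H_\pi\,\nu(\dd\pi)$.
\end{enumerate}
\end{Theorem}

Thus the $H_\pi$ are the extreme points of $\cS(\alpha,\beta)$, and an extreme
point is determined by the motion of one particle. The product coupling
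$\pi_{xy}=\alpha_x\beta_y/\theta$ gives the KMP update. The immediate exchange
update has a mass transport with independent Gamma entries. It is extreme only
when its support $S$ is a forest, since only then is $\Omega_S$ a single orbit.

\begin{Remark}
The Pascal law is one of only two possible product measures. Suppose that a
strongly consistent process on at least two sites is irreducible for each $n$
and has reversible weights $\prod_xf_x(n_x)$, where $n_x$ is the number of
particles at $x$. The stationary laws are then consistent, so
$\sum_xf_x(n_x+1)/f_x(n_x)$ depends only on $\sum_xn_x$. Hence
$f_x(k+1)/f_x(k)=a_x+bk$ with $b\ge0$. The case $b>0$ is ours. The case $b=0$
gives Poisson weights. There the analogue of \eqref{eq:polya} says that
$\widehat M$ has deterministic margins, so the extreme kernels are independent
random walks, again indexed by a transportation polytope.
\end{Remark}

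\subsection{A L\'evy--Khintchine formula}

Now let $E=F$ be finite and $\alpha=\beta$. A \emph{bi-consistent generator} is
a bi-consistent sequence $L$ in which every $L^{(n)}$ generates a Markov chain
on $E^n$. Equivalently, $\e^{tL}\in\cS(\alpha,\alpha)$ for all $t\ge0$.

For $x\ne y$, let $K_{xy,t}$ be the stochastic matrix that sends $x$ to $y$ with
probability $t$ and otherwise does nothing. Set
\[
 \cL_{xy}^{(n)}=\int_0^1\bigl(K_{xy,t}^{\otimes n}-I\bigr)\,
 (1-t)^{\alpha_x-1}\frac{\dd t}{t}.
\]
Out of $j$ particles at $x$, a group of size $k$ then jumps to $y$ at total rate
$\frac1k\frac{j!\,\Gamma(j-k+\alpha_x)}{(j-k)!\,\Gamma(j+\alpha_x)}$. These are
the rates of the harmonic process. A \emph{circulation} is a family
$c=(c_{xy})_{x\ne y}$ of nonnegative numbers with $\sum_yc_{xy}=\sum_yc_{yx}$
for all $x$. We put $\cL_c=\sum_{x\ne y}c_{xy}\cL_{xy}$.

Let $\iota\in\Pi$ be the diagonal coupling, so that $H_\iota=I$. The
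off-diagonal part $\pi^\circ$ of any $\pi\in\Pi$ is a circulation. We denote its
total mass by $\varepsilon(\pi)=\sum_{x\ne y}\pi_{xy}$.

\begin{Theorem}\label{thm:LK}
A sequence $L$ is a bi-consistent generator if and only if
\begin{equation}\label{eq:LK}
 L=\cL_c+\int_{\Pi\setminus\{\iota\}}(H_\pi-I)\,\nu(\dd\pi)
\end{equation}
for a circulation $c$ and a measure $\nu$ on $\Pi\setminus\{\iota\}$ with
$\int\varepsilon(\pi)\,\nu(\dd\pi)<\infty$. The pair $(c,\nu)$ is unique. The
process is reversible for the measures $\lambda_n^\alpha$ if and only if $c$ and
$\nu$ are invariant under transposition.
\end{Theorem}

A nonzero circulation charges at least two directed edges. So the harmonic
processes are the only bi-consistent processes in which all particles that jump
at the same time use the same directed edge. They also form the derivative of
$\pi\mapsto H_\pi$ at the identity.

\begin{Theorem}\label{thm:tangent}
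For every $n$, as $\pi\to\iota$,
\[
 H_\pi^{(n)}=I+\cL^{(n)}_{\pi^\circ}+o(\varepsilon(\pi)).
\]
Consequently, if $P_k=\int H_\pi\,\nu_k(\dd\pi)$ are bi-consistent kernels with
$k\int\pi^\circ\,\nu_k(\dd\pi)\to c$ and $k\,\nu_k(\varepsilon>\delta)\to0$ for
all $\delta>0$, then $P_k^{\lfloor kt\rfloor}\to\exp(t\cL_c)$ for all $t\ge0$.
\end{Theorem}

On two sites it is enough to assume reversibility of the unlabelled process, and
the spectrum can be written down. For $\alpha=(a,b)$ and $z<1$ let
\[
 \varphi_j(z)=(-z)^j\,\frac{(a)_j(b)_j}{(a+b)_{2j}}\,
 \frac{{}_2F_1(a+j,a+j;a+b+2j;z)}{{}_2F_1(a,a;a+b;z)},
\]
and define $\varphi_j(1)$ by continuity.

\begin{Corollary}\label{cor:two}
Let $L$ be a strongly consistent sequence of Markov generators on $E=\{1,2\}$
whose unlabelled process is reversible for $\rho_{p,\alpha}$. Then $L$ has the
form \eqref{eq:LK}. The unlabelled $n$-particle generator has the eigenvalues
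$-\psi_0,\dots,-\psi_n$, where
\[
 \psi_j=c\sum_{k=0}^{j-1}\Bigl(\frac1{a+k}+\frac1{b+k}\Bigr)
 +\int_{(-\infty,1]}\bigl(1-\varphi_j(z)\bigr)\,\nu(\dd z)
\]
with $c\ge0$ and $\int(1-\varphi_1)\,\dd\nu<\infty$. Every such pair $(c,\nu)$
occurs.
\end{Corollary}

\subsection{Kernels in the continuum}

We return to general Borel spaces. By a \emph{graphon} we mean a triple
$(g,h,W)$ of measurable maps. Here $g\colon[0,1]\to E$ and $h\colon[0,1]\to F$
carry Lebesgue measure to $\alpha/\theta$ and $\beta/\theta$, and
$W\colon[0,1]^3\to(0,\infty)$ has a bounded logarithm. Take two
Poisson--Dirichlet sequences $(u_i)$, $(v_j)$ with parameter $\theta$ and
uniform variables $\xi_i,\zeta_j,U_{ij}$, all independent under $\mathbb P$. Put
$W_{ij}=W(\xi_i,\zeta_j,U_{ij})$ and
\begin{equation}\label{eq:graphon}
 Z=\sum_{i,j}u_iW_{ij}v_j,\qquad
 \widehat M=\frac1Z\sum_{i,j}u_iW_{ij}v_j\,\delta_{(g(\xi_i),h(\zeta_j))},\qquad
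 \dd\mathbb Q=\frac{Z^{-\theta}}{\E[Z^{-\theta}]}\,\dd\mathbb P .
\end{equation}
Lemma~\ref{lem:graphon} shows that $\gamma\widehat M$, under $\mathbb Q$, is the
mass transport of a bi-consistent kernel. We call it a \emph{graphon kernel}. It
is a \emph{step kernel} if $W(\xi,\zeta,U)$ depends only on the cells of
$g(\xi)$ and $h(\zeta)$ in finite partitions of $E$ and $F$. On the level of
cells, a step kernel is the hypergeometric kernel \eqref{eq:euler}.

We say that $P\in\cS(\alpha,\beta)$ has \emph{bounded distortion} if there is a
constant $C$ such that $m_n\le C\widetilde m_n$ for all $n\ge2$, where
$\widetilde m_n$ is the image of $m_n$ under the exchange of $y_1$ and $y_2$.
That is, exchanging the destinations of two particles changes probabilities by
at most a bounded factor.

\begin{Theorem}\label{thm:continuum}
Let $E$ and $F$ be Borel spaces.
\begin{enumerate}
\item[(i)] The set $\cS(\alpha,\beta)$ is the closed convex hull of the step
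kernels. Each of its elements is the barycentre of a unique probability measure
on the extreme points, and each extreme point is a limit of step kernels.
\item[(ii)] A bi-consistent kernel has bounded distortion if and only if it is a
mixture of graphon kernels with a common bound on $|\log W|$.
\item[(iii)] If $\alpha$ and $\beta$ have no atoms, the graphon kernels are
exactly the extreme points of $\cS(\alpha,\beta)$ that have bounded distortion.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
Every strongly continuous semigroup $(P_t)$ in $\cS(\alpha,\alpha)$ is a strong
limit of semigroups $\exp(tk(R_k-I))$, where each $R_k$ is a finite mixture of
step kernels.
\end{Corollary}

\begin{proof}
By Hille's exponential formula, $\exp(tk(P_{1/k}-I))\to P_t$ strongly and locally
uniformly in $t$. A convex set has the same closure in the weak and the strong
operator topology. So by (i), $P_{1/k}$ is a strong limit of finite mixtures of
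step kernels, and a diagonal argument concludes.
\end{proof}

\section{Rescaling of rows and columns}\label{sec:scaling}

Until Section~\ref{sec:continuum} the sets $E$ and $F$ are finite. For a matrix
$N$ we write $N_{x\cdot}$, $N_{\cdot y}$ and $|N|$ for its row sums, column sums
and total sum. Unit vectors and unit matrices are denoted $1_x$ and
$1_e=1_{xy}$, and $M^N=\prod_eM_e^{N_e}$.

If $T$ commutes with permutations, then $\lambda_n^\alpha(\vx)T^{(n)}(\vx,\vy)$
depends only on $N=\sum_i1_{x_iy_i}$. Call this number $m_T(N)$. The definition
of $\lambda_n^\alpha$ shows that $T$ is bi-consistent if and only if $m=m_T$
satisfies
\begin{equation}\label{eq:rec}
 \sum_{y'\in F}m(N+1_{xy'})=(\alpha_x+N_{x\cdot})\,m(N),\qquad
 \sum_{x'\in E}m(N+1_{x'y})=(\beta_y+N_{\cdot y})\,m(N)
\end{equation}
for all $x$, $y$ and $N\in\N_0^{E\times F}$. We call a measure $\mu$ on
nonnegative matrices \emph{$(\alpha,\beta)$-invariant} if
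\begin{equation}\label{eq:inv}
 \int f(uMv)\,\e^{|M|}\mu(\dd M)=u^{-\alpha}v^{-\beta}\int f(M)\,\e^{|M|}\mu(\dd M)
\end{equation}
for all measurable $f\ge0$ and all positive $u$ and $v$.

\begin{Proposition}\label{prop:moments}
The formula $m(N)=\int M^N\mu(\dd M)$ is a bijection between finite
$(\alpha,\beta)$-invariant measures and nonnegative solutions of \eqref{eq:rec}.
The image of such a measure under $M\mapsto|M|$ is a multiple of the Gamma law
of shape $\theta$. In particular, the measure is determined by its moments.
\end{Proposition}

\begin{proof}
Let $\mu$ be finite and invariant. The choice $f=\e^{-|M|}$, $u\equiv s$,
$v\equiv1$ gives $\int\e^{(1-s)|M|}\dd\mu=s^{-\theta}\int\dd\mu$, which
identifies the law of $|M|$. Next take $f=M^N\e^{-|M|}$ and rescale only row
$x$. We get
\begin{equation}\label{eq:laplace}
 \int M^N\e^{(1-s)M_{x\cdot}}\,\mu(\dd M)=s^{-\alpha_x-N_{x\cdot}}\,m(N).
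\end{equation}
Differentiation at $s=1$ yields the first equation in \eqref{eq:rec}. The second
follows in the same way.

Conversely, let $m\ge0$ solve \eqref{eq:rec}. Summing over $x$ gives
$\sum_em(N+1_e)=(\theta+|N|)\,m(N)$. By de Finetti's theorem, the numbers
$m(N)/(\theta)_{|N|}$ are the moments of a finite measure on $\{|M|=1\}$.
Multiplying the matrix by an independent Gamma variable of shape $\theta$, we
obtain a measure $\mu$ with moments $m$ and exponential tails. Iteration of
\eqref{eq:rec} gives
\[
 \int M^NM_{x\cdot}^k\,\dd\mu=(\alpha_x+N_{x\cdot})_k\,m(N),
\]
and the binomial series gives \eqref{eq:laplace} for $|1-s|<1$. Thus the image
of $s^{\alpha_x}\e^{(1-s)M_{x\cdot}}\mu$ under multiplication of row $x$ by $s$
has the same moments as $\mu$, and so equals $\mu$. This is \eqref{eq:inv} for
that rescaling. The same holds for columns, and these rescalings generate the
whole group.
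\end{proof}

In particular, the laws of mass transports are exactly the invariant probability
measures. To decompose them, we identify $\Omega_S$ with $\R^S$ through
$t_e=\log M_e$. The orbits become the translates of the subspace
\[
 V_S=\bigl\{(a_x+b_y)_{(x,y)\in S}\colon a\in\R^E,\ b\in\R^F\bigr\}.
\]
For $\pi\in\Pi$ with support $S$, put
$\Phi_\pi(t)=\sum_{e\in S}(\e^{t_e}-\pi_et_e)$. This function is convex and
grows at least linearly in $|t|$. The density in \eqref{eq:muO} is
$\e^{-\Phi_\pi}$, so $\mu_O$ is well defined.

\begin{Lemma}\label{lem:orbits}
\begin{enumerate}
\item[(a)] If a finite invariant measure charges $\Omega_S$, then $S$ is
admissible.
\item[(b)] Let $S$ be admissible. Then $\mu_O$ is invariant for every orbit
$O\subset\Omega_S$. If $\mu$ is an invariant measure on $\Omega_S$ that is finite
on compact sets, then $\mu=\int\mu_O\,\nu(\dd O)$, where $\nu$ is the image of
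$\mu$ in the space of orbits.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The normalized restriction to $\Omega_S$ is invariant. Its mean has support
$S$, and it lies in $\Pi$ by \eqref{eq:rec} with $N=0$.

(b) Let $\pi\in\Pi$ have support $S$. For $z=(a_x+b_y)\in V_S$ we have
$\langle\pi,z\rangle=\langle\alpha,a\rangle+\langle\beta,b\rangle$. Hence a
measure $\mu$ on $\Omega_S$ satisfies \eqref{eq:inv} if and only if
$\e^{\Phi_\pi}\mu$ is invariant under translations by $V_S$. This holds for
$\mu_O$. By uniqueness of Haar measure, a locally finite measure on $\R^S$ with
this translation invariance is the product of Lebesgue measure on $V_S$ and a
measure on $V_S^\perp$. Multiplication by $\e^{-\Phi_\pi}$ gives the
decomposition.
\end{proof}

\section{Extreme kernels. Proof of Theorem~\ref{thm:kernels}}\label{sec:kernels}

The mean of $\mu_O$ lies in $\Pi$ and has the same support as the matrices in
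$O$. We first show that it is a coordinate on the space of orbits.

\begin{Lemma}\label{lem:mean}
For every $\pi\in\Pi$ there is exactly one orbit $O\subset\Omega$ such that
$\mu_O$ has mean $\pi$.
\end{Lemma}

\begin{proof}
Let $S$ be the support of $\pi$ and set
\[
 G(w)=\int_{V_S}\e^{-\Phi_\pi(w+z)}\,\dd z,\qquad w\in\R^S.
\]
Then $\nabla\log G(w)=\pi-\int M\,\dd\mu_O$ for the orbit $O=w+V_S$. The
function $G$ is constant on orbits. It is log-concave by Pr\'ekopa's theorem
that marginals of log-concave functions are log-concave \cite{Prekopa}, so its
critical points are its maximizers. It remains to show that $G$ has exactly one
maximizer on $V_S^\perp$.

The growth of $\Phi_\pi$ implies that $G$ tends to zero at infinity on
$V_S^\perp$. So a maximizer exists. If $w$ and $w+w'$ were two different
maximizers, then $\tau\mapsto G(w+\tau w')$ would be constant on $[0,1]$. This
function extends holomorphically to a strip around the real axis, because
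$\operatorname{Re}\e^{t_e+\tau w'_e}\ge\frac12\e^{t_e+w'_e\operatorname{Re}\tau}$
for small $|\operatorname{Im}\tau|$. It would therefore be constant on $\R$,
which contradicts the decay.
\end{proof}

For $M\in\Omega$, let $\pi(M)$ be the coupling with $M\in O(\pi(M))$. The next
lemma gives continuity also where the support changes.

\begin{Lemma}\label{lem:continuity}
The map $\pi\mapsto\mu_\pi$ is weakly continuous on $\Pi$, and the map
$M\mapsto\pi(M)$ is continuous on~$\Omega$.
\end{Lemma}

\begin{proof}
We use the Sinkhorn normal form as an auxiliary coordinate. For
$M\in\Omega_S\subset\Omega$, let $\sigma(M)$ be the unique minimizer over
$q\in\Pi$ of $\Ent(q|M)=\sum_eq_e\log(q_e/M_e)$. Its support is all of $S$,
since $s\log s$ has slope $-\infty$ at zero. The Lagrange condition then reads
$\log\sigma(M)-\log M\in V_S$, so $\sigma(M)$ lies in the orbit of $M$.
Moreover, $\Ent(q|uMv)-\Ent(q|M)$ does not depend on $q$. Thus $\sigma$ is
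constant on orbits and separates them.

The map $\sigma$ is continuous on $\Omega$. Indeed, if $M_k\to M$ in $\Omega$
and $\sigma(M_k)\to q$, then lower semicontinuity gives
\[
 \Ent(q|M)\le\liminf_k\Ent(\sigma(M_k)|M_k)
 \le\lim_k\Ent(\sigma(M)|M_k)=\Ent(\sigma(M)|M),
\]
and hence $q=\sigma(M)$.

Now let $\pi_k\to\pi$. The law of $|M|$ under $\mu_{\pi_k}$ does not depend on
$k$. So along a subsequence, $\mu_{\pi_k}$ converges weakly and with all moments
to some $\mu$, and the value of $\sigma$ on $O(\pi_k)$ converges to some $q$. By
Proposition~\ref{prop:moments} the measure $\mu$ is invariant, and by
Lemma~\ref{lem:orbits}(a) it is carried by $\Omega$. Every $M\in\Omega$ in the
topological support of $\mu$ is a limit of points $M_k\in O(\pi_k)$, and so
$\sigma(M)=q$. Therefore $\mu$ is carried by a single orbit. Its mean is $\pi$,
so $\mu=\mu_\pi$ by Lemmas~\ref{lem:orbits}(b) and~\ref{lem:mean}. This proves
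the first claim.

The argument also shows that the injective map $\pi\mapsto\sigma(O(\pi))$ is
continuous. As $\Pi$ is compact, its inverse is continuous. Composing the
inverse with $\sigma$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}]
The bijection in (i) is Lemma~\ref{lem:mean}. The kernel $H_\pi$ is
bi-consistent by Proposition~\ref{prop:moments}, because $\mu_\pi$ is invariant.
It is continuous in $\pi$ by Lemma~\ref{lem:continuity} and the uniform
integrability of the powers of $|M|$.

For (ii), let $\mu$ be the law of the mass transport of $P$. By
Proposition~\ref{prop:moments}, the identity $P=\int H_\pi\,\nu(\dd\pi)$ is
equivalent to $\mu=\int\mu_\pi\,\nu(\dd\pi)$. The latter forces $\nu$ to be the
image of $\mu$ under $M\mapsto\pi(M)$, and it holds for this image by
Lemma~\ref{lem:orbits}.
\end{proof}

\section{Generators. Proof of Theorems~\ref{thm:LK} and~\ref{thm:tangent}}
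\label{sec:generators}

Here $E=F$ and $\alpha=\beta$. Let $\Delta\subset E\times E$ be the diagonal,
and call the pairs outside $\Delta$ \emph{edges}. We shall encode a generator by
an invariant measure of possibly infinite mass. Such a measure can charge
supports that are not admissible. The following lemma identifies them, and it is
the reason why the harmonic process appears.

\begin{Lemma}\label{lem:support}
Let $S\subset E\times E$ contain an edge. Suppose that $S$ is admissible for
$(\alpha+1_x,\alpha+1_y)$ for every edge $(x,y)\in S$. Then either $S$ is
admissible for $(\alpha,\alpha)$, or $S=\Delta\cup\{e\}$ for a single edge $e$.
\end{Lemma}

\begin{proof}
We use the following criterion \cite{Brualdi}. Let $r$ and $r'$ be positive
vectors with equal sums. Then $S$ is admissible for $(r,r')$ if and only if
$r(A)\le r'(B)$ for all $A,B$ with $S\cap(A\times B^c)=\varnothing$, with strict
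inequality whenever $S\cap(A^c\times B)\ne\varnothing$.

Suppose that $(A,B)$ violates the criterion for $(\alpha,\alpha)$. In particular
$\alpha(A)\ge\alpha(B)$. For an edge $(x,y)\in S$, the same pair satisfies the
criterion once $\1_A(x)$ is added on the left and $\1_B(y)$ on the right. This
requires $\1_A(x)<\1_B(y)$, that is, $x\notin A$ and $y\in B$.

No row of $S$ is empty and no edge of $S$ starts in $A$. So $(z,z)\in S$ for all
$z\in A$, and therefore $A\subset B$. Together with $\alpha(A)\ge\alpha(B)$ this
gives $A=B$. Thus every edge of $S$ leads from $A^c$ to~$A$.

Fix an edge $e=(x,y)\in S$ and a matrix $q\in\Pi(\alpha+1_x,\alpha+1_y)$ with
support $S$. For $z\notin A$, column $z$ contains no edge, so
$\sum_{z'\ne z}q_{zz'}=q_{z\cdot}-q_{\cdot z}=\1_{\{z=x\}}$. Hence all edges of
$S$ start at $x$. In the same way they all end at $y$. It follows that
$q=\iota+1_e$.
\end{proof}

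The set $\Delta\cup\{e\}$ is not admissible for $(\alpha,\alpha)$, since one
edge carries no circulation, and $\Omega_{\Delta\cup\{e\}}$ is a single orbit.
Let $\chi_e$ be the product measure on this orbit under which the diagonal
entries are Gamma variables of shapes $\alpha_z$ and $M_e$ has the infinite
distribution $\e^{-s}\dd s/s$.

\begin{Lemma}\label{lem:harmonic}
For every edge $e$ and every non-diagonal $N$ we have
$m_{\cL_e}(N)=\int M^N\dd\chi_e$. If $c$ is a circulation, then $\cL_c$ is a
bi-consistent generator and $\cL_c^*=\cL_{c^{\mathsf T}}$.
\end{Lemma}

\begin{proof}
Let $e=(x,y)$ and write $M=\operatorname{diag}(r)K_{xy,t}$, so that
$r_x=M_{xx}+M_e$ and $t=M_e/r_x$. In these coordinates $\chi_e$ is the product
of Gamma laws of shapes $\alpha_z$ for the $r_z$ and of the measure
$(1-t)^{\alpha_x-1}\dd t/t$. The first claim follows because
$\E\prod_ir_{x_i}=\lambda_n^\alpha(\vx)$.

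Transposition maps $\chi_{xy}$ to $\chi_{yx}$. So $\cL_c^*$ and
$\cL_{c^{\mathsf T}}$ agree off the diagonal. At a configuration with occupation
numbers $n_x$, the diagonal entry of $\cL_c$ is
\[
 -\sum_x\Bigl(\sum_{y\ne x}c_{xy}\Bigr)\sum_{k<n_x}\frac1{\alpha_x+k}.
\]
For a circulation this is unchanged when $c$ is transposed. Hence
$\cL_c^*=\cL_{c^{\mathsf T}}$. Both $\cL_c$ and $\cL_{c^{\mathsf T}}$ are
strongly consistent by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LK}]
Under $H_\pi^{(n)}$, the probability that some particle moves is at most
$n\,\varepsilon(\pi)/\min_x\alpha_x$. Thus
\begin{equation}\label{eq:bound}
 \|H_\pi^{(n)}-I\|\le C_n\,\varepsilon(\pi).
\end{equation}
So the integral in \eqref{eq:LK} converges, and by Lemma~\ref{lem:harmonic} the
formula defines a bi-consistent generator. For the converse, let $L$ be a
bi-consistent generator and put $\ell=m_L$.

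\emph{Step 1: the jump measure.} For an edge $e=(x,y)$, the function
$N\mapsto\ell(N+1_e)$ is nonnegative and solves \eqref{eq:rec} for the shifted
margins $(\alpha+1_x,\alpha+1_y)$. Let $\mu^e$ be the finite measure attached to
it by Proposition~\ref{prop:moments}. No diagonal matrix has these margins. So
by Lemma~\ref{lem:orbits}(a), $\mu^e$ gives no mass to the diagonal matrices.

For two edges $e$ and $e'$, the measures $M_{e'}\mu^e$ and $M_e\mu^{e'}$ have
exponential tails and the same moments, hence they are equal. On the
non-diagonal matrices define
\[
 \mu=\Bigl(\sum_{e\notin\Delta}M_e\Bigr)^{-1}\sum_{e\notin\Delta}\mu^e .
\]
Then $M_e\mu=\mu^e$ for every edge $e$, and therefore
\begin{equation}\label{eq:jump}
 \ell(N)=\int M^N\,\mu(\dd M)\qquad\text{for all non-diagonal }N.
\end{equation}
On $\{M_e>0\}$ we have $\mu=\mu^e/M_e$, and rescaling multiplies $M_{xy}$ by
$u_xv_y$. It follows that $\mu$ is $(\alpha,\alpha)$-invariant and finite on the
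compact subsets of each $\Omega_S$.

\emph{Step 2: decomposition.} Suppose that $\mu(\Omega_S)>0$. Then
$\mu^e(\Omega_S)>0$ for every edge $e\in S$, so by Lemma~\ref{lem:orbits}(a) we
may apply Lemma~\ref{lem:support}. If $S$ is admissible for $(\alpha,\alpha)$,
then by Lemma~\ref{lem:orbits}(b) the restriction of $\mu$ to $\Omega_S$ is an
integral of measures $\mu_\pi$. If $S=\Delta\cup\{e\}$, we apply
Lemma~\ref{lem:orbits}(b) to $\mu^e$, with the shifted margins and the coupling
$\iota+1_e$. The restriction of $\mu^e$ to $\Omega_S$ is then a multiple of
$M_e\chi_e$. Altogether,
\begin{equation}\label{eq:decomp}
 \mu=\sum_{e\notin\Delta}c_e\chi_e+\int_{\Pi\setminus\{\iota\}}\mu_\pi\,\nu(\dd\pi)
\end{equation}
for some numbers $c_e\ge0$ and a measure $\nu$.

\emph{Step 3: the formula.} Equations \eqref{eq:jump} and \eqref{eq:decomp} give
$\ell(1_e)=c_e+\int\pi_e\,\nu(\dd\pi)$. In particular
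$\int\varepsilon\,\dd\nu<\infty$. By \eqref{eq:rec} with $N=0$, the numbers
$\ell(1_e)$ form a circulation. So does each $\pi^\circ$, and hence so does $c$.
By \eqref{eq:jump}, \eqref{eq:decomp} and Lemma~\ref{lem:harmonic}, the two
sides of \eqref{eq:LK} have the same off-diagonal entries. Both have vanishing
row sums, so they are equal.

\emph{Step 4: uniqueness.} Let $(c,\nu)$ be any pair that satisfies
\eqref{eq:LK}, and define a measure by the right side of \eqref{eq:decomp}. Its
product with $M_e$ has the moments $\ell(\,\cdot+1_e)$ and so equals $\mu^e$.
Hence this measure is $\mu$. It follows that
$c_e=\mu^e(\Omega_{\Delta\cup\{e\}})$ and that $\nu$ is the image of
$\mu|_\Omega$ under $M\mapsto\pi(M)$.

Finally, $H_\pi^*=H_{\pi^{\mathsf T}}$ and $\cL_c^*=\cL_{c^{\mathsf T}}$. The
criterion for $L=L^*$ now follows from uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
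Let $\pi_k\to\iota$ with $\varepsilon_k=\varepsilon(\pi_k)>0$. By
\eqref{eq:bound} we may pass to a subsequence along which
$(H_{\pi_k}-I)/\varepsilon_k$ converges for every $n$. The limit $L$ is a
bi-consistent generator. Let $c$, $\nu$ and $\mu^e$ be attached to $L$ as above.
The moments of $M_e\mu_{\pi_k}/\varepsilon_k$ converge to those of $\mu^e$, so
these measures converge weakly to $\mu^e$.

If $\nu\ne0$, then some non-diagonal $M\in\Omega$ lies in the topological
support of some $\mu^e$. It is a limit of points $M_k\in O(\pi_k)$, and
Lemma~\ref{lem:continuity} gives $\pi(M)=\lim\pi_k=\iota$. This is impossible,
because $O(\iota)$ consists of diagonal matrices. Hence $L=\cL_c$, and the case
$n=1$ shows that $c=\lim\pi_k^\circ/\varepsilon_k$. This proves the expansion.

Under the assumptions on $\nu_k$, the expansion gives $k(P_k-I)\to\cL_c$. For
fixed $n$ these are finite matrices, so the powers converge as claimed.
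\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Here $\Pi$ is a segment of symmetric matrices, so every $H_\pi$ is self-adjoint.
We parametrize the orbits by $z\in[-\infty,1]$, where $1-z$ is the cross ratio
$M_{11}M_{22}/(M_{12}M_{21})$. Each orbit meets $\Pi$ in one point, and the
cross ratio maps $\Pi$ homeomorphically onto $[0,\infty]$. By
Lemma~\ref{lem:continuity}, the kernel $H_z$ is therefore continuous in $z$, and
$H_{-\infty}=I$.

On unlabelled $n$-particle configurations, a strongly consistent sequence
preserves the polynomials of degree at most $j$ in the occupation number $n_1$.
It multiplies their leading coefficient by a number that does not depend on
$n\ge j$. For $K^{\otimes n}$, with $K$ a stochastic matrix, this number is
$(\det K)^j$, because $K\1_{\{1\}}=K_{21}+(\det K)\1_{\{1\}}$. For $\cL_{12}$ we
get $-\sum_{k<j}1/(a+k)$, and similarly for $\cL_{21}$.

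For $H_z$, use \eqref{eq:euler} with $W_{11}=1-z$ and all other entries equal to
one. Then $H_z^{(n)}=\E[K^{\otimes n}]$ with $\det K=-zv(1-v)/(1-zv)$, where
$v\in(0,1)$ has density proportional to $v^{a-1}(1-v)^{b-1}(1-zv)^{-a}$. Euler's
integral formula gives $\E[(\det K)^j]=\varphi_j(z)$. Note also that
$1-\varphi_1=\pi_{12}(1/a+1/b)$. So the corollary follows from
Theorem~\ref{thm:LK} once we know that $L=L^*$.

Fix $n$. The function $\varphi_j$ vanishes at $z=0$ to order exactly $j$, so
$\varphi_0,\dots,\varphi_n$ are linearly independent. Hence some real linear
combination $R$ of kernels $H_z$ acts on the leading coefficients of degrees
$0,\dots,n$ as $L$ does. For at most $n$ particles, the unlabelled versions of
$L$ and $R$ are self-adjoint and preserve degrees. They are therefore diagonal
in the same basis of orthogonal polynomials, and so they coincide. In particular
$L-R$ annihilates $\1_{\{1\}}^{\otimes j}$ for $j\le n$. By strong consistency,
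$L^{(n)}-R^{(n)}$ annihilates $\prod_{i\in J}\1_{\{x_i=1\}}$ for all
$J\subset\{1,\dots,n\}$. These products span all functions on $E^n$. Thus
$L^{(n)}=R^{(n)}$, which is self-adjoint.
\end{proof}

\begin{Remark}\label{rem:log}
For a bi-consistent generator and $y\ne x$, the equation for column $x$ in
\eqref{eq:rec} gives $\ell(k1_{xx}+1_{xy})\le(\alpha_x)_k\,\ell(1_{xy})$.
Splitting according to the first label that moves, we find that $n$ particles at
$x$ have total jump rate
\[
 \sum_{k<n}\sum_{y\ne x}\frac{\ell(k1_{xx}+1_{xy})}{(\alpha_x)_{k+1}}
 \le\sum_{y\ne x}\ell(1_{xy})\sum_{k<n}\frac1{\alpha_x+k}.
\]
The harmonic process attains this logarithmic bound. For the symmetric inclusion
process the rate is linear in $n$, so that process has no bi-consistent
labelling.
\end{Remark}

\section{Graphons. Proof of Theorem~\ref{thm:continuum}}\label{sec:continuum}

Fix increasing sequences of finite partitions $\mathcal P_k$ of $E$ and
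$\mathcal Q_k$ of $F$ that generate the $\sigma$-algebras. After removing null
sets, all cells have positive mass. For a measure $M$ on $E\times F$, let
$M^{[k]}$ be the matrix of the masses $M(A\times B)$ with $A\in\mathcal P_k$ and
$B\in\mathcal Q_k$.

It suffices to test \eqref{eq:polya} on products of cells. So by
Proposition~\ref{prop:moments}, a random finite measure $M$ is a mass transport
if and only if every $M^{[k]}$ has an invariant law. Since the partitions are
arbitrary, this is equivalent to \eqref{eq:inv} for all positive simple
functions $u$ and $v$, with $u^\alpha=\exp\int\log u\,\dd\alpha$. We again call
such laws invariant. Convergence in $\cS(\alpha,\beta)$ means convergence of all
moments of $M^{[k]}$ for every $k$.

\begin{Lemma}\label{lem:graphon}
In \eqref{eq:graphon}, let $M=\gamma\widehat M$, and let $\mathcal C$ be the
$\sigma$-algebra generated by $(v_j,\zeta_j)_{j\ge1}$. Let $\mathcal P$ be a
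finite partition of $E$ into sets of positive mass. Under $\mathbb Q$ and given
$\mathcal C$, the totals $r_A=M(A\times F)$ and the normalized restrictions
$M|_{A\times F}/r_A$, $A\in\mathcal P$, are all independent, and $r_A$ is a
Gamma variable of shape $\alpha(A)$. The law of $M$ under $\mathbb Q$ is
invariant.
\end{Lemma}

\begin{proof}
Give row $i$ the mark $\tau_i=(\xi_i,(U_{ij})_{j\ge1})$. Under $\mathbb P$, the
measure $D=\sum_iu_i\delta_{\tau_i}$ is a Dirichlet process on the space of
marks, and it is independent of $\mathcal C$. For a mark $\tau=(\xi,(U_j))$ put
\[
 s(\tau)=\sum_jW(\xi,\zeta_j,U_j)v_j,\qquad
 K_\tau=\frac1{s(\tau)}\sum_jW(\xi,\zeta_j,U_j)v_j\,\delta_{h(\zeta_j)}.
\]
Then $\log s$ is bounded, $Z=D(s)$, and
$M=\int\delta_{g(\xi)}\otimes K_\tau\ G(\dd\tau)$ with $G=\gamma\,sD/D(s)$. By
Lemma~\ref{lem:tilt}, under $\mathbb Q$ and given $\mathcal C$, the measure $G$
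is a Gamma process. This proves the first claim, and with it \eqref{eq:inv} for
$v\equiv1$. Exchanging the roles of rows and columns gives \eqref{eq:inv} for
$u\equiv1$.
\end{proof}

For the step kernel of a positive $\mathcal P_k\times\mathcal Q_k$ matrix $W$,
the matrix $M^{[k]}$ lies in the orbit $O$ of $W$. By Lemma~\ref{lem:orbits}(b)
it has law $\mu_O$.

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
(i) Let $P\in\cS(\alpha,\beta)$ have mass transport $M$. By
Theorem~\ref{thm:kernels}, the law of $M^{[k]}$ is a mixture of measures
$\mu_\pi$, whose moments are continuous in $\pi$. Positive couplings are dense
in the polytope. So some finite mixture of step kernels reproduces, up to an
error $1/k$, all moments of $M^{[1]},\dots,M^{[k]}$ of order at most $k$. These
mixtures converge to $P$. By Milman's converse to the Krein--Milman theorem
\cite{Phelps}, every extreme point is then a limit of step kernels.

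Invariance says that a measure is fixed by certain maps, each composed of
multiplications by positive functions and a push-forward by a bijection. Such
maps preserve minima and differences of measures. Hence the cone of finite
invariant measures is a lattice in its own order, which means that its base
$\cS(\alpha,\beta)$ is a Choquet simplex. In a metrizable Choquet simplex, every
point has a unique representing measure on the extreme points
\cite[Section~10]{Phelps}.

\smallskip
(ii) If $|\log W|\le b$, then $W_{ij}W_{i'j'}\le\e^{4b}W_{ij'}W_{i'j}$. So the
graphon kernel has bounded distortion with $C=\e^{4b}$, and this bound passes to
mixtures.

Conversely, let $P$ have bounded distortion with constant $C$. Fix $k$, write
$q=\widehat M^{[k]}$, and consider cells $A,A',B,B'$. The assumption gives
\[
 \E\bigl[(Cq_{AB'}q_{A'B}-q_{AB}q_{A'B'})\,q^N\bigr]\ge0\qquad\text{for all }N.
\]
By Bernstein approximation, we may replace $q^N$ by any nonnegative continuous
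function of $q$. Hence $q_{AB}q_{A'B'}\le Cq_{AB'}q_{A'B}$ almost surely. No row
or column of $q$ vanishes, so all its entries are positive. If we rescale $q$ so
that its first row and first column consist of ones, then all entries lie in
$[1/C,C]$. The law of $M^{[k]}$ is thus a mixture, with respect to some
probability measure $\nu_k$, of the laws given by the step kernels of matrices
$W$ with entries in $[1/C,C]$.

Let $W^k$ be a random matrix with law proportional to
$\nu_k(\dd W)/\E_W[Z^{-\theta}]$, where $\E_W[Z^{-\theta}]$ is the normalization
in \eqref{eq:graphon} for the step function $W$. Independently, take i.i.d.\
sequences $(x_i)$ and $(y_j)$ with laws $\alpha/\theta$ and $\beta/\theta$. View
$W^k$ as a step function and consider the array
\[
 \bigl(x_i,\ y_j,\ W^k(x_i,y_j)\bigr)_{i,j\ge1}.
\]
Build $Z_k$ and $\widehat M_k$ from this array and from independent weights
$(u_i)$, $(v_j)$, as in \eqref{eq:graphon}. By the choice of the law of $W^k$,
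for $l\le k$ and continuous $f$,
\begin{equation}\label{eq:tilted}
 \E f\bigl(\widehat M^{[l]}\bigr)
 =\frac{\E\bigl[Z_k^{-\theta}f\bigl(\widehat M_k^{[l]}\bigr)\bigr]}
 {\E[Z_k^{-\theta}]}.
\end{equation}

Identify each point of $E$ or $F$ with its sequence of cells. This embeds $E$
and $F$ as Borel sets in compact metrizable spaces, on which the indicators of
cells are continuous. The arrays then take values in a compact space, and a
subsequence converges in law. The laws of $(x_i)$ and $(y_j)$ do not change in
the limit. For fixed weights, $Z_k$ and $\widehat M_k^{[l]}$ are continuous
functions of the array, because the series converge uniformly and
$1/C\le Z_k\le C$. So \eqref{eq:tilted} holds for the limit array and all~$l$.

The limit array is separately exchangeable. By the Aldous--Hoover theorem
\cite[Chapter~7]{Kallenberg}, it has the law of
$(\Psi(\omega,\xi_i,\zeta_j,U_{ij}))_{i,j}$ for a measurable map $\Psi$ and
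independent uniform variables. The first component does not depend on $j$, so it
is almost surely a function $g_\omega(\xi_i)$. The law of large numbers shows
that $g_\omega$ carries Lebesgue measure to $\alpha/\theta$ for almost all
$\omega$. The second component gives a map $h_\omega$ in the same way, and the
third gives a function $W_\omega$ with values in $[1/C,C]$. Conditioning on
$\omega$ in \eqref{eq:tilted}, we see that $P$ is the mixture of the kernels of
the graphons $(g_\omega,h_\omega,W_\omega)$, with weights proportional to
$\E[Z^{-\theta}\,|\,\omega]$.

\smallskip
(iii) By (ii), an extreme point of bounded distortion is a mixture of graphon
kernels, and hence equal to one of them. It remains to prove that a graphon
kernel is extreme. Let $\mu$ be the law of its mass transport, and suppose that
$\mu=\frac12(\mu'+\mu'')$ with invariant laws $\mu'$ and $\mu''$. The density
$\phi=\dd\mu'/\dd\mu$ is bounded by $2$. By \eqref{eq:inv}, it satisfies
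$\phi(uMv)=\phi(M)$ almost surely, for each pair of positive simple functions.

We work under $\mathbb Q$, with the notation of Lemma~\ref{lem:graphon}. By
Fubini's theorem, $\phi(M)$ is almost surely a function of the normalized
restrictions to the cells of $\mathcal P$. Let $f(M)=M(R_1)\cdots M(R_n)$ for
rectangles $R_i$, and let $f_{\mathcal P}$ be obtained from $f$ by integrating
over the totals $r_A$. Then
\[
 \operatorname{Cov}(\phi,f\,|\,\mathcal C)
 =\operatorname{Cov}(\phi,f_{\mathcal P}\,|\,\mathcal C).
\]
Changing the normalized restriction to one cell $A$ changes $f_{\mathcal P}$ by
at most
\[
 n\,\E_{\mathbb Q}\bigl[r_A|M|^{n-1}\bigr]=n\,(\theta+1)_{n-1}\,\alpha(A).
\]
The restrictions are conditionally independent. So by the Efron--Stein
inequality, $\operatorname{Var}(f_{\mathcal P}\,|\,\mathcal C)$ is at most a
constant times $\sum_A\alpha(A)^2$. As $\alpha$ has no atoms, this sum can be
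made arbitrarily small. Therefore
$\operatorname{Cov}(\phi,f\,|\,\mathcal C)=0$ almost surely, simultaneously for
the countably many $f$ built from cells of the fixed partitions. Finite measures
with exponential tails are determined by their moments, and we conclude that
$\phi(M)=\E_{\mathbb Q}[\phi(M)\,|\,\mathcal C]$ almost surely.

So $\phi(M)$ is almost surely a function of $(v_j,\zeta_j)_{j\ge1}$. By
symmetry, it is also almost surely a function of $(u_i,\xi_i)_{i\ge1}$. These
two families are independent under $\mathbb P$, which has the same null sets as
$\mathbb Q$. Hence $\phi$ is constant and $\mu'=\mu$.
\end{proof}

\appendix
\section{Gamma and Dirichlet processes}\label{app}

The facts in this appendix are known, see \cite{TVY}. Let $a$ be a measure of
mass $\theta$ on a Borel space. The Dirichlet process with parameter $a$ is
$D=\sum_iu_i\delta_{\tau_i}$, where $(u_i)$ is a Poisson--Dirichlet sequence
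with parameter $\theta$ and, independently, the $\tau_i$ are i.i.d.\ with law
$a/\theta$. Its product $G=\gamma D$ with an independent Gamma variable of shape
$\theta$ is the Gamma process. Writing $G(f)=\int f\,\dd G$, we have
\[
 \E\,\e^{-G(f)}=\exp\Bigl(-\int\log(1+f)\,\dd a\Bigr)
\]
for bounded $f$ with $\inf f>-1$. The restrictions of $G$ to disjoint sets are
independent. The total mass of each restriction is a Gamma variable that is
independent of the normalized restriction.

\begin{Lemma}\label{lem:tilt}
Let $s$ be a positive measurable function with bounded logarithm. Under the
probability measure with density proportional to $D(s)^{-\theta}$, the measure
$sD/D(s)$ is a Dirichlet process with parameter $a$.
\end{Lemma}

\begin{proof}
For bounded $f\ge0$, the Laplace functional gives
\[
 \E\bigl[\e^{-G(s-1)}\e^{-G(sf)}\bigr]=\e^{-\int\log s\,\dd a}\,\E\,\e^{-G(f)}.
\]
So under the weight $\e^{-G(s-1)}$, the measure $sG$ is a Gamma process, and its
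normalization $sD/D(s)$ is a Dirichlet process. Finally,
$\E[\e^{-G(s-1)}\,|\,D]=D(s)^{-\theta}$.
\end{proof}

\end{document}
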